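\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf A short proof of Zindy's theorem\\[4pt] on Sinai's walk in random scenery}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
\noindent{\slshape\bfseries Summary.} R\'ev\'esz asked whether the time
averages of an i.i.d.\ scenery along Sinai's walk have the essential supremum
of the scenery as their upper limit, whenever this supremum is finite. Zindy
showed that the answer depends on the negative tail of the scenery. We give a
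short and elementary proof of both parts of his theorem. It rests on counting
the near-minima of the potential in a fixed interval, and on following the walk
during a single round trip. For the affirmative part, we need only a second
logarithmic moment.
\end{quote}

\section{Introduction}

\subsection{Random walk in random environment}

Let $\omega=(\omega_x,\,x\in\Z)$ be i.i.d.\ random variables, with law $P$ and
expectation $E$. Given $\omega$, let $(X_n,\,n\ge0)$ be the Markov chain which
jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise.
Its law when $X_0=x$ is $P^x_\omega$. We write $P_\omega=P_\omega^0$, with
expectation $E_\omega$, and $\PP$ for the joint law of the environment and of
the walk started at $0$. Our standing assumptions are
\begin{align}
 &P\{\delta\le\omega_0\le1-\delta\}=1\quad\text{for some }\delta\in(0,1/2),
 \label{h1}\\
 &E\Big[\log\frac{1-\omega_0}{\omega_0}\Big]=0,\label{h2}\\
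 &\sigma^2:=\mathrm{Var}\Big[\log\frac{1-\omega_0}{\omega_0}\Big]>0.\label{h3}
\end{align}
This is Sinai's walk. It is recurrent for $P$-almost every $\omega$ (Solomon
\cite{solomon}), and its displacement at time $n$ is of order $(\log n)^2$
(Sinai \cite{sinai}).

The occupation measure of the walk is highly concentrated. R\'ev\'esz
\cite{revesz} and Shi \cite{shi} showed that, infinitely often, one site
carries a positive fraction of it. Andreoletti \cite{andreoletti} showed that
any fraction less than $1$ is infinitely often carried by an interval of
bounded length. Finer descriptions are due to Dembo, Gantert, Peres and Shi
\cite{dgps} and, in terms of Golosov's infinite valley \cite{golosov}, to
Gantert, Peres and Shi \cite{gps} and Comets, Loukianov and Loukianova
\cite{cll}.

\subsection{Random walk in random scenery}

A random scenery is a family $\xi=(\xi_x,\,x\in\Z)$ of i.i.d.\ real random
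variables, independent of the walk. We call $Q$ its law and $E_Q$ the
corresponding expectation. The object of study is the sum of the values read by
the walk. For homogeneous walks, its scaling limits were found by Kesten and
Spitzer \cite{ks} and by Borodin \cite{borodin}.

\subsection{Random environment and random scenery}

We now let Sinai's walk read the scenery. Under $\PP\otimes Q$, put
\[
 Z_n:=\sum_{i=0}^n\xi_{X_i},\qquad a:=\operatorname{ess\,sup}\xi_0,\qquad
 \xi_x^-:=\max\{-\xi_x,0\}.
\]
R\'ev\'esz \cite[p.~353]{revesz} conjectured that $\limsup Z_n/n=a$ as soon as
$a<\infty$. The obstacle is that a rarely visited site may carry a huge
negative value. The following result is Theorem~1.1 of Zindy \cite{zindy}, with
a slightly weaker hypothesis in (i).

\begin{theorem}\label{main}
Assume \eqref{h1}--\eqref{h3} and $a<\infty$.
\begin{itemize}
\item[(i)] If $E_Q[(\log^+\xi_0^-)^2]<\infty$, then
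\[
 \limsup_{n\to\infty}\frac{Z_n}{n}=a,\qquad\PP\otimes Q\text{-a.s.}
\]
In particular, this holds if
$Q\{\xi_0^->\lambda\}\le(\log\lambda)^{-2-\varepsilon}$ for some
$\varepsilon>0$ and all large $\lambda$.
\item[(ii)] If $Q\{\xi_0^->\lambda\}\ge(\log\lambda)^{-2+\varepsilon}$ for some
$\varepsilon>0$ and all large $\lambda$, then
\[
 \lim_{n\to\infty}\frac{Z_n}{n}=-\infty,\qquad\PP\otimes Q\text{-a.s.}
\]
\end{itemize}
\end{theorem}

As in \cite{zindy}, tails of exact order $(\log\lambda)^{-2}$ are not covered.

The proof of (i) in \cite{zindy} divides a valley of the potential into an
unbounded number of annuli, controls the potential, the scenery and the local
time on each of them, and applies a conditional Borel--Cantelli lemma along a
sparse sequence of valleys. The proof of (ii) there relies on a theorem of Hu
and Shi \cite{hushi}. Here, two short lemmas replace these arguments. The first
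says that, in any fixed interval, the mean number of sites where the potential
is within $h$ of its minimum is $O((1+h)^2)$. This accounts for the exponent
$2$ in the theorem. The second computes the mean occupation measure of a round
trip from the origin, and serves for both (i) and (ii).

Several ideas are borrowed. Combining a zero--one law with an event of positive
probability is the plan of Andreoletti \cite{andreoletti}, who also counts the
sites of a valley according to their height. The zero--one law follows Gantert
and Shi \cite{gs}, and a version for $Z_n$ is announced in \cite{zindy}. From
\cite{zindy} we keep the idea of allowing worse scenery at higher sites, and
that of deducing (ii) from one very bad site in the range. The two lemmas are
built from classical material, credited below. Apart from recurrence, no result
on Sinai's walk is assumed: we use only textbook facts on Markov chains and
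i.i.d.\ sequences, including Donsker's theorem and the law of the iterated
logarithm.

Section~\ref{s:prelim} contains the two lemmas and the zero--one law. In
Section~\ref{s:main} we define good pairs $(\omega,\xi)$, state two
propositions about them, and deduce Theorem~\ref{main}. The proposition on the
walk is proved in Section~\ref{s:walk}, and the one on the environment-scenery
in Section~\ref{s:env}. The constants $c_1,c_2$ depend only on $\delta$ and
$\sigma$.

\section{Preliminaries}\label{s:prelim}

\subsection{About the environment}

The potential $V$ is defined by $V(0)=0$ and
$V(x)-V(x-1)=\log\frac{1-\omega_x}{\omega_x}$ for $x\in\Z$. It is a two-sided
centred random walk, whose steps have variance $\sigma^2$ and are bounded by
$L:=\log\frac{1-\delta}{\delta}$. For $|x|\le N$, the height of $x$ is
\[
 H_N(x):=V(x)-\min_{|y|\le N}V(y)\ge0 .
\]

\begin{lemma}\label{l:count}
There is a constant $c_1$ such that, for all $N\ge1$ and $h\ge0$,
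\[
 \sum_{|x|\le N}P\{H_N(x)\le h\}\le c_1(1+h)^2 .
\]
\end{lemma}

\begin{proof}
Let $(S_k,\,k\ge0)$ be a centred random walk started at $0$, whose steps have
variance $\sigma^2$ and are bounded by $L$. We first check the classical bound
(see Kozlov \cite{kozlov})
\begin{equation}\label{persist}
 P\Big\{\min_{0\le k<n}S_k\ge-h\Big\}\le\frac{c_2(1+h)}{\sqrt n},\qquad n\ge1.
\end{equation}
Let $\nu$ be the exit time of $S$ from $[-h,\sqrt n\,]$. Then
$-h-L\le S_\nu\le\sqrt n+L$, and Wald's identities give $E[S_\nu]=0$ and
$E[S_\nu^2]=\sigma^2E[\nu]$. Expanding
$E[(S_\nu+h+L)(\sqrt n+L-S_\nu)]\ge0$, we find
$\sigma^2E[\nu]\le(h+L)(\sqrt n+L)$. The event in \eqref{persist} forces
$S_\nu>\sqrt n$ or $\nu\ge n$. By Markov's inequality, applied to $S_\nu+h+L$
and to $\nu$, its probability is at most
\[
 \frac{h+L}{\sqrt n}+\frac{(h+L)(\sqrt n+L)}{\sigma^2n},
\]
and \eqref{persist} follows.

Next we split the path at $x$, as in the proof of the arcsine law for the
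position of the minimum \cite[Section XII.8]{feller}. We have $H_N(x)\le h$
exactly when the two independent walks $(V(x+k)-V(x))_{0\le k\le N-x}$ and
$(V(x-k)-V(x))_{0\le k\le N+x}$ both stay in $[-h,\infty)$. By \eqref{persist},
the sum in the lemma is at most
\[
 \sum_{|x|\le N}\frac{c_2^2(1+h)^2}{\sqrt{(N+1-x)(N+1+x)}}
 \le\frac{2c_2^2(1+h)^2}{\sqrt{N+1}}\sum_{k=1}^{N+1}\frac1{\sqrt k}
 \le4c_2^2(1+h)^2.\qedhere
\]
\end{proof}

\subsection{Quenched results}

Fix an environment for which the walk is recurrent, and let
$\tau(x):=\min\{n\ge1:X_n=x\}$. For $x\in\Z$ and $b\ge1$, put
\[
 \pi(x):=\frac{\ee^{-V(x)}}{\omega_x},\qquad R(b):=\sum_{x=0}^{b-1}\ee^{V(x)}.
\]
Note that $\ee^{-V(x)}\le\pi(x)\le\delta^{-1}\ee^{-V(x)}$. The measure $\pi$ is
reversible, since $\pi(x)\omega_x=\ee^{-V(x)}=\pi(x+1)(1-\omega_{x+1})$. We
use two standard formulas. The first, valid for any irreducible recurrent chain
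with invariant measure $\pi$ (see \cite{durrett}), is
\begin{equation}\label{cycle}
 E_\omega\Big[\sum_{0\le i<\tau(0)}f(X_i)\Big]
 =\frac1{\pi(0)}\sum_{x\in\Z}\pi(x)f(x),\qquad f\ge0.
\end{equation}
The second is the gambler's ruin formula, which comes from the harmonicity of
$R$ (with $R(0):=0$) on the positive integers:
\begin{equation}\label{ruin}
 P_\omega\{\tau(b)<\tau(0)\}=\frac1{\pi(0)R(b)},\qquad
 P^b_\omega\{\tau(0)<\tau(b)\}=\frac1{\pi(b)R(b)}.
\end{equation}

Let $T(b):=\min\{n>\tau(b):X_n=0\}$ be the duration of the round trip from $0$
to $b$ and back. Part (a) below is the occupation-measure form of the commute
time identity; see Aldous and Fill \cite[Chapters 2 and 3]{af}.

\begin{lemma}\label{l:trip}
Let $b\ge1$.
\begin{itemize}
\item[(a)] For any $f:\Z\to[0,\infty)$, we have
$\displaystyle E_\omega\Big[\sum_{0\le i<T(b)}f(X_i)\Big]
=R(b)\sum_{x\in\Z}\pi(x)f(x)$.
\item[(b)] We have $P_\omega\{T(b)\ge\frac12\pi(b)R(b)\}\ge\frac12$.
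\end{itemize}
\end{lemma}

\begin{proof}
The excursions from $0$ are i.i.d., and the round trip ends with the first one
that visits $b$. By \eqref{ruin}, the index of this excursion has mean
$\pi(0)R(b)$. So (a) follows from \eqref{cycle} and Wald's identity.

By \eqref{ruin} again, the number $G\le T(b)$ of visits to $b$ during the trip
is geometric on $\{1,2,\dots\}$, with mean $m=\pi(b)R(b)$. Each value of $G$
has probability at most $1/m$, so $P_\omega\{G<m/2\}\le1/2$.
\end{proof}

\subsection{A zero--one law}

Set
\[
 \eta_x:=a-\xi_x,\qquad Y_n:=\sum_{i=0}^{n-1}\eta_{X_i},\qquad
 \Lambda:=\liminf_{n\to\infty}\frac{Y_n}{n}.
\]
Discarding a null set, we assume from now on that the walk is recurrent and
that $\eta_x\ge0$ for all $x$. Since $Z_n=(n+1)a-Y_{n+1}$, we have
$\limsup Z_n/n=a-\Lambda$.

\begin{lemma}\label{l:01}
The variable $\Lambda\in[0,\infty]$ is $\PP\otimes Q$-almost surely constant.
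\end{lemma}

\begin{proof}
Deleting a finite initial piece of the path does not change $\Lambda$. For
fixed $(\omega,\xi)$, it is therefore a tail variable of the i.i.d.\ excursions
from $0$. By Kolmogorov's law, it is $P_\omega$-a.s.\ equal to
$\ell(\omega,\xi):=E_\omega[\Lambda]$. Deleting the path before $\tau(1)$ and
using the strong Markov property, we see that $\ell$ is invariant under the
shift of $(\omega_x,\xi_x)_{x\in\Z}$. This sequence is i.i.d., hence ergodic,
so $\ell$ is almost surely constant.
\end{proof}

\section{Good environment-scenery and proof of Theorem \ref{main}}\label{s:main}

Let $\varphi(t):=|8t-2|-2$. All that matters about this function is that
\begin{equation}\label{phi}
 \varphi(0)=0,\qquad\varphi(\tfrac14)=-2,\qquad
 \{\varphi\le0\}=[0,\tfrac12],\qquad\varphi(\pm1)\ge4 .
\end{equation}
For $\rho>0$ and $N$ a positive multiple of $4$, define
\begin{align*}
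 A^{env}(N)&:=\Big\{\max_{|x|\le N}\Big|\frac{V(x)}{\sqrt N}
   -\varphi\Big(\frac xN\Big)\Big|<1\Big\},\\
 A(N,\rho)&:=A^{env}(N)\cap
   \Big\{\sum_{|x|\le N}\eta_x\,\ee^{-H_N(x)}\le\rho\Big\}.
\end{align*}
Whenever these events appear, $N$ runs through the multiples of $4$. We call a
pair $(\omega,\xi)\in A(N,\rho)$ \emph{good}: the potential forms a valley, and
the scenery, weighted by the invariant measure of this valley, is close to $a$.
The next two propositions say that good pairs are not rare, and that they give
a small time average of $\eta$ a fair chance.

\begin{proposition}\label{p:env}
If $E_Q[(\log^+\xi_0^-)^2]<\infty$, then for every $\rho>0$,
\[
 \liminf_{N\to\infty}P\otimes Q\{A(N,\rho)\}>0 .
\]
\end{proposition}

\begin{proposition}\label{p:walk}
There is $N_0=N_0(\delta)$ such that, for $N\ge N_0$, $\rho>0$ and
$(\omega,\xi)\in A(N,\rho)$,
\[
 P_\omega\Big\{\inf_{n\ge\sqrt N/L}\frac{Y_n}{n}\le\frac{16\rho}{\delta}\Big\}
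 \ge\frac14 .
\]
\end{proposition}

\noindent{\it Proof of Theorem \ref{main}.}

\smallskip
\noindent{\it Proof of Part (i).} As $N\to\infty$, the events in
Proposition~\ref{p:walk} decrease to $\{\Lambda\le16\rho/\delta\}$. By the two
propositions, this limiting event has positive probability under
$\PP\otimes Q$, for every $\rho>0$. The constant in Lemma~\ref{l:01} is thus
$0$, which means that $\limsup Z_n/n=a$ almost surely. Finally, the tail
condition in (i) reads $Q\{\log^+\xi_0^->t\}\le t^{-2-\varepsilon}$ for large
$t$, and so implies the moment condition.\hfill$\Box$

\medskip
\noindent{\it Proof of Part (ii).} Choose $\frac12<\beta<\gamma$ with
$(2-\varepsilon)\gamma<1$, and let $\theta_N:=\min\{n:|X_n|=N\}$. Since
$\theta_N\le T(N)$, Lemma~\ref{l:trip}(a) with $f=\one_{(-N,N)}$ yields
\[
 E_\omega[\theta_N]\le R(N)\sum_{|x|<N}\pi(x)
 \le\frac{2N^2}{\delta}\exp\Big(2\max_{|x|\le N}|V(x)|\Big).
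\]
By the law of the iterated logarithm, the maximum is $o(N^\beta)$ for
$P$-almost every $\omega$. For such $\omega$, we get
$\sum_NP_\omega\{\theta_N>\ee^{N^\beta}\}\le
\sum_N\ee^{-N^\beta}E_\omega[\theta_N]<\infty$. As for the scenery, for large
$N$,
\[
 Q\Big\{\max_{1\le x\le N}\xi_x^-\le\ee^{N^\gamma}\Big\}
 \le\big(1-N^{-(2-\varepsilon)\gamma}\big)^N
 \le\exp\big(-N^{1-(2-\varepsilon)\gamma}\big),
\]
which is summable as well. By the Borel--Cantelli lemma, almost surely for all
large $N$, we have $\theta_N\le\ee^{N^\beta}$, and each of the intervals
$[1,N]$ and $[-N,-1]$ contains a site with $\xi_x<-\ee^{N^\gamma}$.

Now take $N:=\max_{i\le n}|X_i|$, which tends to infinity with $n$. By time $n$
the walk has visited every site of one of these two intervals, and
$n<\theta_{N+1}$. So, for all large $n$,
\[
 \frac{Z_n}{n}\le\frac{|a|\,n-\ee^{N^\gamma}}{n}
 \le|a|-\exp\big(N^\gamma-(N+1)^\beta\big).
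\]
The right-hand side tends to $-\infty$, because $\gamma>\beta$.\hfill$\Box$

\section{Proof of Proposition \ref{p:walk}}\label{s:walk}

Fix $(\omega,\xi)\in A(N,\rho)$, and let $b$ be the leftmost point where $V$
attains its minimum on $[-N,N]$. We read off the shape of the valley from
\eqref{phi}. First, $V(b)\le V(N/4)<-\sqrt N$. This forces $\varphi(b/N)<0$,
that is, $0<b<N/2$; it also forces $b>\sqrt N/L$, since the steps of $V$ are
bounded by $L$. Next, $\varphi\le0$ on $[0,b/N]$, so $V<\sqrt N$ on $[0,b]$.
Thus
\[
 R:=R(b)\le N\ee^{\sqrt N},\qquad\text{while}\qquad V(\pm N)>3\sqrt N .
\]

Write $T:=T(b)$, and consider three events:
\begin{itemize}
\item[$F_1$:] the walk does not visit $\{-N,N\}$ before time $T$;
\item[$F_2$:] $\sum_{0\le i<T}\eta_{X_i}\one_{\{|X_i|\le N\}}
 \le8\rho\,\pi(b)R/\delta$;
\item[$F_3$:] $T\ge\pi(b)R/2$.
\end{itemize}
By Lemma~\ref{l:trip}(a) with $f=\one_{\{-N,N\}}$,
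\[
 P_\omega\{F_1^c\}\le R\,[\pi(-N)+\pi(N)]\le\frac{2N}{\delta}\,\ee^{-2\sqrt N}
 \le\frac18
\]
for $N\ge N_0(\delta)$. By the same lemma, the sum in $F_2$ has mean
\[
 R\sum_{|x|\le N}\pi(x)\eta_x
 \le\frac{R\,\ee^{-V(b)}}{\delta}\sum_{|x|\le N}\eta_x\,\ee^{-H_N(x)}
 \le\frac{\rho\,\pi(b)R}{\delta},
\]
so $P_\omega\{F_2^c\}\le1/8$ by Markov's inequality. Lemma~\ref{l:trip}(b)
gives $P_\omega\{F_3^c\}\le1/2$.

The three events therefore occur together with probability at least $1/4$. When
they do, the sum in $F_2$ equals $Y_T$, and $Y_T/T\le16\rho/\delta$. Since
$T\ge b>\sqrt N/L$, the proposition follows.\hfill$\Box$

\section{Proof of Proposition \ref{p:env}}\label{s:env}

By Donsker's theorem, the linear interpolation of $x/N\mapsto V(x)/\sqrt N$
converges in law, in $C[-1,1]$, to a two-sided Brownian motion of variance
$\sigma^2$. Since $\varphi(0)=0$, the limit law charges the open ball of radius
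$1$ around $\varphi$. Hence there is $p>0$ such that
$P\{A^{env}(N)\}\ge3p$ for all large $N$.

Let $r>0$, to be chosen shortly. We shall require of the scenery that
\begin{equation}\label{sce}
 \eta_x\le r\,\ee^{H_N(x)/2}\qquad\text{for all }|x|\le N .
\end{equation}
Given $\omega$, the condition at $x$ fails with probability
$u_x:=Q\{\eta_0>r\,\ee^{H_N(x)/2}\}$. Observe that
\[
 \ee^{-H_N(x)/2}=\frac12\int_0^\infty\one_{\{H_N(x)\le h\}}\,\ee^{-h/2}\,
 \mathrm{d}h,\qquad
 u_x\le Q\{H_N(x)\le2\log^+(\eta_0/r)\}.
\]
Lemma~\ref{l:count} and Fubini's theorem thus give, for every $N$,
\begin{align*}
 E\Big[\sum_{|x|\le N}\ee^{-H_N(x)/2}\Big]
 &\le\frac{c_1}2\int_0^\infty(1+h)^2\ee^{-h/2}\,\mathrm{d}h=:K,\\
 E\Big[\sum_{|x|\le N}u_x\Big]
 &\le c_1\,E_Q\big[(1+2\log^+(\eta_0/r))^2\big]=:K_r .
\end{align*}
The constant $K_r$ is finite by hypothesis, because $\eta_0\le|a|+\xi_0^-$.
The constant $K$ does not depend on $r$, and we choose $r:=\rho p/K$. By
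Markov's inequality, for large $N$, with $P$-probability at least $p$,
\[
 \omega\in A^{env}(N),\qquad\sum_{|x|\le N}\ee^{-H_N(x)/2}\le\frac Kp,\qquad
 \sum_{|x|\le N}u_x\le\frac{K_r}p .
\]

Fix such an $\omega$. If \eqref{sce} holds, then
$\sum_{|x|\le N}\eta_x\ee^{-H_N(x)}\le rK/p=\rho$, so that
$(\omega,\xi)\in A(N,\rho)$. To bound the probability of \eqref{sce}, note that
$1-u_x\ge q:=Q\{\eta_0\le r\}$, and that $q>0$ by the definition of $a$. The
inequality $1-u\ge\exp(-\frac{u}{1-u})$, valid for $0\le u<1$, shows that
\eqref{sce} has $Q$-probability
\[
 \prod_{|x|\le N}(1-u_x)\ge\exp\Big(-\frac1q\sum_{|x|\le N}u_x\Big)
 \ge\ee^{-K_r/(pq)} .
\]
Consequently $P\otimes Q\{A(N,\rho)\}\ge p\,\ee^{-K_r/(pq)}$ for all large $N$,
and this bound does not depend on $N$.\hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem{af} Aldous, D. and Fill, J.A. (2002). {\it Reversible Markov Chains
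and Random Walks on Graphs.} Unfinished monograph.

\bibitem{andreoletti} Andreoletti, P. (2007). Almost sure estimates for the
concentration neighborhood of Sinai's walk. {\it Stochastic Process. Appl.}
{\bf 117}, 1473--1490.

\bibitem{borodin} Borodin, A.N. (1979). A limit theorem for sums of independent
random variables defined on a recurrent random walk. {\it Dokl. Akad. Nauk
SSSR} {\bf 246}, 786--787.

\bibitem{cll} Comets, F., Loukianov, O. and Loukianova, D. (2022). Limit of the
environment viewed from Sina\"{\i}'s walk. arXiv:2209.00101.

\bibitem{dgps} Dembo, A., Gantert, N., Peres, Y. and Shi, Z. (2007). Valleys
and the maximum local time for random walk in random environment. {\it Probab.
Theory Related Fields} {\bf 137}, 443--473.

\bibitem{durrett} Durrett, R. (2019). {\it Probability: Theory and Examples},
5th ed. Cambridge University Press.

\bibitem{feller} Feller, W. (1971). {\it An Introduction to Probability Theory
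and Its Applications}, Vol.~II, 2nd ed. Wiley.

\bibitem{gps} Gantert, N., Peres, Y. and Shi, Z. (2010). The infinite valley
for a recurrent random walk in random environment. {\it Ann. Inst. H.
Poincar\'e Probab. Statist.} {\bf 46}, 525--536.

\bibitem{gs} Gantert, N. and Shi, Z. (2002). Many visits to a single site by a
transient random walk in random environment. {\it Stochastic Process. Appl.}
{\bf 99}, 159--176.

\bibitem{golosov} Golosov, A.O. (1984). Localization of random walks in
one-dimensional random environments. {\it Comm. Math. Phys.} {\bf 92},
491--506.

\bibitem{hushi} Hu, Y. and Shi, Z. (1998). The limits of Sinai's simple random
walk in random environment. {\it Ann. Probab.} {\bf 26}, 1477--1521.

\bibitem{ks} Kesten, H. and Spitzer, F. (1979). A limit theorem related to a
new class of self similar processes. {\it Z. Wahrsch. Verw. Gebiete} {\bf 50},
5--25.

\bibitem{kozlov} Kozlov, M.V. (1976). On the asymptotic behavior of the
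probability of non-extinction for critical branching processes in a random
environment. {\it Theory Probab. Appl.} {\bf 21}, 791--804.

\bibitem{revesz} R\'ev\'esz, P. (2005). {\it Random Walk in Random and
Non-Random Environments}, 2nd ed. World Scientific.

\bibitem{shi} Shi, Z. (1998). A local time curiosity in random environment.
{\it Stochastic Process. Appl.} {\bf 76}, 231--250.

\bibitem{sinai} Sinai, Ya.G. (1982). The limiting behavior of a one-dimensional
random walk in a random medium. {\it Theory Probab. Appl.} {\bf 27}, 256--268.

\bibitem{solomon} Solomon, F. (1975). Random walks in a random environment.
{\it Ann. Probab.} {\bf 3}, 1--31.

\bibitem{zindy} Zindy, O. (2008). Upper limits of Sinai's walk in random
scenery. {\it Stochastic Process. Appl.} {\bf 118}, 981--1003.
arXiv:math/0610326.

\end{thebibliography}

\end{document}
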